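\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{maxrestatement}{Theorem~\ref{thm:max-lower}}
\newtheorem*{avgrestatement}{Theorem~\ref{thm:avg-lower}}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\RP{{\mathbb{RP}}}
\def\cI{{\mathcal{I}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\affdim}{affdim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SGdim}{SG\text{-}dim}

\begin{document}

\title{Extremal bounds for the Sylvester--Gallai dimension of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Sylvester--Gallai dimension of a graph, introduced by Dvir, is the maximum affine dimension of a placement of its vertices at distinct real points such that the line through the ends of each edge meets a third vertex. We study how small it can be for a sparse graph on $n$ vertices. For maximum degree $D$, the minimum is $\max\{1,\,n/D^3,\,n^{2/3}/D^{5/3}\}$ up to logarithmic factors, and it is $\Theta(n/D^3)$ when $D\leq n^{1/10}$. This disproves a conjecture of Dvir. For constant average degree $D$, the minimum is $n^{\Theta(1/\sqrt D)}$. This improves Dvir's lower bound $\Omega_D(n^{1/D})$ for large $D$ and rules out a linear one. We also show that $O(n\log^2n)$ edges can force dimension at most two, and we improve the upper bound for random graphs.
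\end{abstract}

\section{Introduction}\label{sec:introduction}

Given a finite set $P\subset\R^d$, call a line \emph{special} if it passes through three or more points of $P$, and \emph{ordinary} if it passes through exactly two. Let $\affdim(P)$ denote the dimension of the affine span of $P$. By the Sylvester--Gallai theorem, a set with no ordinary line is collinear. Dvir~\cite{Dvir} asked how much of this conclusion survives when only the pairs in a given graph must span special lines.

\begin{define}[Sylvester--Gallai dimension~\cite{Dvir}]
Let $G$ be a graph with at least three vertices. A \emph{(special-line) realization} of $G$ places its vertices at distinct points of some $\R^d$ so that the two ends of every edge span a special line. We write $\SGdim(G)$ for the maximum of $\affdim(P)$ over all realizations $P$ of $G$.
\end{define}

Every graph has a collinear realization, so $\SGdim(G)\geq1$, and adding edges cannot increase the dimension. The basic upper bound is due to Dvir, Saraf and Wigderson~\cite{DSW}, who sharpened a result of Barak, Dvir, Wigderson and Yehudayoff~\cite{BDWY}.

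\begin{thm}[Quantitative Sylvester--Gallai]\label{thm:qsg}
An $n$-vertex graph with minimum degree at least $D\geq1$ has $\SGdim(G)\leq12n/D$.
\end{thm}

Dvir~\cite{Dvir} proved that $\SGdim(G)=\Omega(n/D^3)$ when $G$ has maximum degree at most $D$, and conjectured that $\Omega(n/D^2)$ holds. For average degree at most $D$ he proved $\SGdim(G)=\Omega_D(n^{1/D})$, and asked whether this is tight or can be raised to $\Omega_D(n)$. He also proved a linear lower bound for minor-free graphs, and an upper bound of roughly $n/D^2$ for random graphs of degree about $D$. The latter yields graphs with $O(n^{3/2})$ edges and dimension at most two. We know of no later improvement of these bounds. Here we settle the conjecture and answer the question, by proving new lower bounds and nearly matching upper bounds.

\subsection{Our results}

Below, $n\geq3$ and $D\geq1$ are integers, $\log$ has base $2$, and the constants in $O,\Omega,\Theta$ are absolute unless they carry a subscript. We begin with maximum degree, where we improve the bound $n/D^3$ once $D$ is slightly larger than $n^{1/4}$.

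\begin{thm}[Maximum degree, lower bound]\label{thm:max-lower}
If $D\geq n^{1/4}$, then every $n$-vertex graph $G$ with maximum degree at most $D$ satisfies
\[
\SGdim(G)=\Omega\left(\frac{n^{2/3}}{D^{5/3}\log n}\right).
\]
\end{thm}

The next theorem shows that this bound and Dvir's together are tight, up to logarithmic factors, for every $D$. Its first part refutes the $n/D^2$ conjecture.

\begin{thm}[Maximum degree, upper bound]\label{thm:max-upper}
\leavevmode
\begin{enumerate}
\item If $D\leq n^{1/10}$, some $n$-vertex graph $G$ with maximum degree at most $D$ has $\SGdim(G)=O(n/D^3)$.
\item For all $n$ and $D$, some $n$-vertex graph $G$ with maximum degree at most $D$ has
\[
\SGdim(G)=O\left(\max\left\{1,\frac n{D^3},\frac{n^{2/3}}{D^{5/3}}\right\}\log^3n\right).
\]
\end{enumerate}
\end{thm}

For average degree, we raise the exponent from $1/D$ to the order of $1/\sqrt D$, and show that this order is correct. The new exponent is the larger one for all $D\geq42$.

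\begin{thm}[Average degree, lower bound]\label{thm:avg-lower}
There is an absolute constant $C$ such that every $n$-vertex graph $G$ with average degree at most $D$ satisfies
\[
\SGdim(G)\geq\frac{n^{1/(6\sqrt D+3)}}{(D\log n)^C}.
\]
\end{thm}

\begin{thm}[Average degree, upper bound]\label{thm:avg-upper}
There is an absolute constant $C$ such that, for all $n$ and $D$:
\begin{enumerate}
\item some $n$-vertex graph $G$ with average degree at most $D$ has $\SGdim(G)\leq Cn^{C/\sqrt D}\log n$;
\item some $n$-vertex graph $G$ with at most $Cn\log^2n$ edges has $\SGdim(G)\leq2$.
\end{enumerate}
\end{thm}

Thus, for a small constant $c>0$ and large $n$, the minimum dimension at average degree $D$ is $n^{\Theta(1/\sqrt D)}$ throughout the range $D\leq c(\log n/\log\log n)^2$. In particular, the number of edges needed to force bounded dimension lies between $\Omega(n\log^2n/(\log\log n)^2)$ and $O(n\log^2n)$.

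Our last result concerns the random model used in~\cite{Dvir}.

\begin{define}[Random $D$-out graph]
To form $\widehat G_{n,D}$, join each $x\in[n]$ to a uniformly random set $N^+(x)$ of $D$ other vertices, with these sets chosen independently.
\end{define}

\begin{thm}[Random graphs]\label{thm:random}
With probability $1-o(1)$ as $n\to\infty$,
\[
\SGdim(\widehat G_{n,D})=
\begin{cases}
O(n\log D/D^3)&\text{if }2\leq D\leq n^{1/10},\\[2pt]
O\bigl((n/D^3+\sqrt n/D)\log^3n\bigr)&\text{if }n^{1/10}\leq D\leq\sqrt n.
\end{cases}
\]
\end{thm}

For $D=n^\gamma$ with $0<\gamma<1/2$, this lowers the exponent in~\cite[Theorem~1.7]{Dvir} from $1-2\gamma$ to $\max\{1-3\gamma,1/2-\gamma\}$. All our upper bounds are probabilistic, so Dvir's problem of finding explicit examples remains open. We also do not determine the constant in the exponent $\Theta(1/\sqrt D)$.

\subsection{Proof overview}

Both lower bounds start from the `book' of~\cite{Dvir}. Most vertices lie on one line, the spine. An independent set $X$ is spread over planes through the spine, the pages, and each page adds a dimension. If we view the spine as the line at infinity, a spine vertex becomes a direction. An edge from $x\in X$ to that vertex is special when $x$ lies on a secant of its page in that direction. Vertices with only one neighbor in $X$ are easy to place, and the difficulty lies with the others, the \emph{core}. In the constructions of~\cite{Dvir}, every point of a page has a secant in every core direction used by the page. We allow the core to be much larger than a page. Each point then serves only some of the core directions, and vertices must be matched to points that suit them.

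For bounded maximum degree we arrange that each core vertex has exactly two neighbors in $X$, and obtain the matching from a coloring of $X$. For bounded average degree we find a range of degrees in which each $x\in X$ has at most $\sqrt D$ neighbors. Neighbors of lower degree can be kept out of the core. Neighbors of higher degree are few, and they receive integer slopes. Those in the range receive fractional slopes. A page is a sparse random subset of the lattice points of a convex polygon. Lines of integer slope contain so many lattice points that they survive the sampling. A line of fractional slope survives only with some probability $\rho$, so a vertex suits a point with probability about $\rho^{\sqrt D}$ or more. A matching therefore exists even for $\rho=n^{-\Theta(1/\sqrt D)}$, and the number of pages is about $1/\rho$.

For the upper bounds, Dvir takes a union bound over the $n^{O(n)}$ collinearity patterns of $n$ points. We localize this argument. Every configuration has a flat of low dimension such that the $q$ points outside it lie in few special pairs. The relevant information about these points has only $n^{O(q)}$ possible values, so we need to defeat each value only with failure probability $n^{-O(q)}$. For average degree, we join each vertex at random to sets of all scales and use the set whose size is closest to $q$. For maximum degree, we use the fact that two outside points with a common neighbor must both have a special line to it. Few pairs can do this, while a random graph demands it of many.

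\subsection{Paper organization}

Section~\ref{sec:geometry} contains the planar gadgets and the book lemma. The lower bounds (Theorems~\ref{thm:max-lower} and~\ref{thm:avg-lower}) are proved in Section~\ref{sec:sparse}. Section~\ref{sec:flats} studies the points outside a flat, and Section~\ref{sec:random} uses this to prove Theorems~\ref{thm:max-upper}, \ref{thm:avg-upper} and~\ref{thm:random}.

\section{Geometric constructions}\label{sec:geometry}

We first build two planar sets with useful secant directions, and then show how to turn such a set into a realization of high dimension.

\subsection{Secant gadgets}

A \emph{secant} of $A\subset\R^2$ is a line through two or more of its points. Directions are elements of $\RP^1$, and we identify a nonvertical direction with its slope. The first gadget consists of several copies of the polygon in~\cite[Lemma~2.1]{Dvir}.

\begin{lem}[Rotated polygons]\label{lem:polygons}
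For integers $\beta,h\geq1$, there are disjoint sets $A_1,\ldots,A_\beta\subset\R^2$ of $2h$ points each, and disjoint sets $\mathcal D_{c,c'}$ of $h$ directions each $(1\leq c\leq c'\leq\beta)$, such that every point of $A_c\cup A_{c'}$ lies on a secant of $A_c\cup A_{c'}$ in every direction of $\mathcal D_{c,c'}$.
\end{lem}

\begin{proof}
The chord of the unit circle joining the angles $\theta$ and $\theta'$ is perpendicular to the angle $(\theta+\theta')/2$. So directions of chords correspond bijectively to the values of $\theta+\theta'$ modulo $2\pi$. Choose $\alpha_1,\ldots,\alpha_\beta$ such that they and $\pi$ are linearly independent over $\mathbb Q$. Let $A_c$ consist of the points at angles $\alpha_c+\pi i/h$, for $i\in\Z/2h\Z$. Let $\mathcal D_{c,c'}$ correspond to the values $\alpha_c+\alpha_{c'}+\pi j/h$ with $j$ odd. Linear independence gives the disjointness. The point with index $i$ in one polygon and the point with index $j-i$ in the other span a chord in direction $j$. They are distinct even if $c=c'$, since $j$ is odd.
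\end{proof}

The second gadget is a set of lattice points in which every point, even on the boundary, has a long chord in almost every direction.

\begin{lem}[Lattice zonotope]\label{lem:zonotope}
Let $U,M,J$ be positive integers, and call the open intervals $((i-1)M,iM)$, $i\in[J]$, \emph{gaps}. There is a set $Z\subset\Z^2$ with $U^2M\leq|Z|=O(J^3U^2M)$, and a gap $\gamma(p)$ for each $p\in Z$, with the following property. For every $\sigma\in[0,JM]\setminus\gamma(p)$ there is a sign $\eps(p,\sigma)$ such that
\[
p+\eps(p,\sigma)\,u\,(1,\sigma)\in Z\qquad\text{for all }u\in[U]\text{ with }u\sigma\in\Z.
\]
\end{lem}

\begin{proof}
Put $g_i=2U(1,iM)$ for $0\leq i\leq J$. Let $\mathcal Z=\{\sum_i\theta_ig_i:0\leq\theta_i\leq1\}$ and $Z=\mathcal Z\cap\Z^2$. The convex set $\mathcal Z$ contains the lattice parallelogram spanned by $g_0,g_1$, which has area $4U^2M$. It lies in a box with sides $2U(J+1)$ and $UMJ(J+1)$. This gives the bounds on $|Z|$.

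Fix $p=\sum_i\theta_ig_i\in Z$. Set $\eps_i=1$ if $\theta_i\leq1/2$ and $\eps_i=-1$ otherwise, so that $p+\eps_ig_i/2\in\mathcal Z$. If $i\leq i'$ and $\eps_i=\eps_{i'}$, convexity gives $p+\eps_iu(1,\sigma)\in\mathcal Z$ for all $\sigma\in[iM,i'M]$ and $0\leq u\leq U$. Let $i_0$ be the last index with $\eps_{i_0}=\eps_0$. If $i_0=J$, then all slopes are covered and $\gamma(p)$ can be any gap. Otherwise $\eps_{i_0+1}=\eps_J$, and all slopes are covered except those in $\gamma(p)=(i_0M,(i_0+1)M)$.
\end{proof}

\subsection{A book with a large core}

The next lemma is Dvir's book construction~\cite[Lemmas~2.2 and~2.3]{Dvir}, with the sunflower hypothesis replaced by a matching condition.

\begin{lem}[Book with a large core]\label{lem:book}
Let $X$ be an independent set in $G$ whose vertices have degree at most $D$, and suppose that $|V(G)\setminus X|\geq3$. Let $K\subseteq V(G)\setminus X$ contain every vertex with two or more neighbors in $X$. Let $\phi\colon K\to\RP^1$ be injective, and let $A\subset\R^2$ be finite with $|A|\geq2D$. Say that $x\in X$ \emph{fits} $a\in A$ if, for every neighbor $v\in K$ of $x$, the point $a$ lies on a secant of $A$ in direction $\phi(v)$.

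If there is an injection $\psi\colon A\times[2r]\to X$ such that $\psi(a,i)$ always fits $a$, then $\SGdim(G)\geq r+1$.
\end{lem}

\begin{proof}
The case $r=0$ is trivial. Write $A=\{a_1,\ldots,a_m\}$, and choose $\lambda\neq0$ so that the $m^2$ vectors $\lambda a_l-a_j$ are distinct. Next choose $z_1,\ldots,z_r\in\R^2$ in turn so that the vectors
\[
w_{i,j,l}=z_i+\lambda a_l-a_j
\]
are nonzero, pairwise nonparallel, and have directions outside $\phi(K)$. This is possible because each requirement excludes at most a line of values of $z_i$. For two vectors with the same $i$, this holds because $\det(z+w,z+w')$ is a nonconstant affine function of $z$ when $w\neq w'$.

Work in the projective space of $\R^2\oplus\R^r$, and let $e_1,\ldots,e_r$ be a basis of $\R^r$. The spine is the line of points $[w:0]$, which we identify with $\RP^1$. For $i\in[r]$ and $j\in[m]$, place
\[
\psi(a_j,2i-1)\ \text{at}\ [a_j:e_i]
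\qquad\text{and}\qquad
\psi(a_j,2i)\ \text{at}\ [z_i+\lambda a_j:e_i].
\]
The line through $[y:e_i]$ and $[y':e_i]$ meets the spine at $[y-y':0]$. Place each $v\in K$ at $\phi(v)$. Since homotheties preserve directions, every edge between $K$ and the image of $\psi$ is special.

Assign the direction of $w_{i,j,l}$ to $\psi(a_j,2i-1)$ if $j+l$ is even, and to $\psi(a_l,2i)$ otherwise. Each vertex $x$ in the image of $\psi$ receives at least $\lfloor m/2\rfloor\geq D$ directions. Its neighbors outside $K$ have no other neighbor in $X$, and we place them at distinct directions assigned to $x$. The corresponding edges are then special.

Put all remaining vertices at unused points of the spine. Every edge not yet considered lies on the spine, which contains at least three vertices. The configuration spans $\RP^{r+1}$, and an affine chart containing all its points gives the required realization.
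\end{proof}

\section{Sparse graphs}\label{sec:sparse}

We now prove the two lower bounds, beginning with the shorter argument.

\subsection{Bounded maximum degree}

\begin{maxrestatement}
If $D\geq n^{1/4}$, then every $n$-vertex graph $G$ with maximum degree at most $D$ satisfies $\SGdim(G)=\Omega(n^{2/3}/(D^{5/3}\log n))$.
\end{maxrestatement}

\begin{proof}
We may assume that $n$ is large and $D\leq n^{2/5}/10$, since otherwise the asserted bound is $O(1)$. Put
\[
\eta=(nD^2)^{-1/3},\qquad z=10\eta D^2=10(D^4/n)^{1/3}\geq10.
\]
Form a set $S$ by keeping each vertex independently with probability $\eta$. Call $x\in S$ bad if one of the following holds:
\begin{itemize}
\item $x$ has a neighbor in $S$;
\item some neighbor of $x$ has two further neighbors in $S$;
\item there are more than $z$ paths $xvy$ with $y\in S\setminus\{x\}$.
\end{itemize}
Given $x\in S$, these events have probabilities at most $\eta D$, $\eta^2D^3$ and $\eta D^2/z$, each of which is at most $1/10$. So for some $S$ there is a set $X$ of $q=\lceil\eta n/2\rceil$ vertices of $S$ that are not bad. The set $X$ is independent, and no vertex has three neighbors in it. Let $K$ be the set of vertices with two neighbors in $X$. Regard each $v\in K$ as an edge joining these two neighbors. The resulting multigraph on $X$ has maximum degree at most $z$, so it splits into at most $2z$ matchings.

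We want a coloring of $X$ in which each pair of colors appears on few edges; this is a relaxed form of harmonious coloring~\cite{HK}. Color $X$ uniformly at random with $\beta=\lceil\sqrt q\,\rceil$ colors. Fix a matching and a pair of colors $c\leq c'$. The number of edges of the matching with this pair of colors is binomial with mean at most $(q/2)(2/\beta^2)\leq1$. It exceeds $\log n$ with probability at most $1/\lceil\log n\rceil!\leq n^{-3}$. There are at most $2z\beta^2\leq n^2$ such choices. A union bound, together with Chernoff's bound for the class sizes, gives a coloring in which every color is used at least $q/(2\beta)$ times and every pair of colors appears on at most $h=\lceil2z\log n\rceil$ edges.

Apply Lemma~\ref{lem:polygons} and let $A=\bigcup_cA_c$. Then $|A|=2h\beta\geq2z\sqrt q\geq2D$. Map the vertices of $K$ whose two neighbors have colors $c,c'$ injectively into $\mathcal D_{c,c'}$. Now each vertex of color $c$ fits every point of $A_c$. Lemma~\ref{lem:book} therefore applies with $r=\lfloor q/(8h\beta)\rfloor$, and
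\[
\SGdim(G)\geq\frac q{8h\beta}=\Omega\left(\frac{\sqrt q}{z\log n}\right)=\Omega\left(\frac{n^{2/3}}{D^{5/3}\log n}\right).\qedhere
\]
\end{proof}

\subsection{Bounded average degree}

\begin{avgrestatement}
There is an absolute constant $C$ such that every $n$-vertex graph $G$ with average degree at most $D$ satisfies $\SGdim(G)\geq n^{1/(6\sqrt D+3)}/(D\log n)^C$.
\end{avgrestatement}

We use McDiarmid's inequality~\cite{McDiarmid}. If $f$ is a function of independent random variables, and changing the $i$th variable changes $f$ by at most $c_i$, then $\Pr(|f-\mathbb Ef|\geq y)\leq2\exp(-2y^2/\sum_ic_i^2)$.

\begin{proof}
Put $s=\sqrt D$ and $U=\lfloor n^{1/(6s+3)}\rfloor$. The theorem is trivial unless $n^{1/(6s+3)}\geq(D\log n)^C$. By choosing $C$ large, we may thus assume that $U$ exceeds any prescribed polynomial in $D$ and $\log n$.

\medskip
\emph{Step 1: The independent set.} As in~\cite[Lemma~3.1]{Dvir}, at least $n/(D+1)$ vertices have degree at most $D$. Greedy selection among them gives an independent set $X_0$ of size at least $n/(D+1)^2\geq n/(4D^2)$.

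Consider the $\lceil s\rceil\leq D$ disjoint intervals $(U^{2j},U^{2j+2}]$ with $0\leq j<\lceil s\rceil$. For each $x\in X_0$, one of these intervals contains the degrees of at most $D/\lceil s\rceil\leq s$ neighbors of $x$. So a single interval $(t,tU^2]$, with $1\leq t\leq U^{2s}$, has this property for at least $n/(4D^3)$ vertices of $X_0$. Call a vertex \emph{light}, \emph{medium} or \emph{heavy} according as its degree is at most $t$, lies in $(t,tU^2]$, or exceeds $tU^2$.

A vertex of $X_0$ shares a light neighbor with at most $D(t-1)$ others. Selecting greedily again, we get $X\subseteq X_0$ of size
\[
q=\left\lceil\frac n{4D^4t}\right\rceil\leq n-3
\]
in which no two vertices share a light neighbor and each vertex has at most $s$ medium neighbors. Since $n\geq U^{6s+3}$ and $t\leq U^{2s}$,
\begin{equation}\label{eq:q-large}
\frac q{tU^2}\geq\frac{U^{2s+1}}{4D^4}.
\end{equation}
Let $K$ consist of the medium and heavy vertices that have a neighbor in $X$. As the degrees sum to at most $Dn$, there are at most $4D^5q$ medium vertices and at most $4D^5q/U^2$ heavy vertices.

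\medskip
\emph{Step 2: The slopes.} Apply Lemma~\ref{lem:zonotope} with $J=4D$ and $M=\lceil16D^5q/U^2\rceil$. We have $q\geq U^2$ by~\eqref{eq:q-large}, so
\begin{equation}\label{eq:Z-size}
q\leq|Z|=O(D^8q),\qquad\text{and in particular}\qquad|Z|\leq n^2.
\end{equation}
The \emph{load} $\ell(v)$ of $v\in K$ is its number of neighbors in $X$. The loads sum to at most $Dq$, so fewer than $4D$ vertices have load above $q/4$. By~\eqref{eq:q-large} these vertices are heavy. Give them distinct slopes from $\{0,M,\ldots,JM\}$; these slopes lie in no gap. Assign the other vertices of $K$ to gaps one at a time, always choosing a gap of least total load. Every gap ends with load at most $Dq/J+q/4=q/2$.

A gap contains $M-1\geq4D^5q/U^2$ integers. It also contains $M\sum_{u=2}^U\varphi(u)\geq MU^2/4\geq4D^5q$ non-integer fractions with denominator at most $U$, where $\varphi$ is Euler's function and we used $\sum_{u\leq U}\varphi(u)\sim3U^2/\pi^2$. Hence we can give the vertices in each gap distinct slopes in that gap, using integers for heavy vertices and non-integer fractions for medium ones. Let $\phi(v)$ be the slope of $v$, and let $u(v)\leq U$ be its denominator.

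Call $p\in Z$ and $x\in X$ \emph{compatible} if no neighbor of $x$ in $K$ has its slope in $\gamma(p)$. By the bound on the loads, each $p$ is compatible with at least $q/2$ vertices. For a medium vertex $v\in K$ with $\phi(v)\notin\gamma(p)$, define the \emph{witness}
\[
w(p,v)=p+\eps(p,\phi(v))\,u(v)\,(1,\phi(v))\in Z.
\]
For fixed $p$, the witnesses are distinct from each other and from $p$.

\medskip
\emph{Step 3: The page.} Let $A$ contain each point of $Z$ independently with probability $\rho=4\ln n/U$, and note that $1/U\leq\rho\leq1$. Let $s_x\leq s$ be the number of medium neighbors of $x$. Put $\omega(p,x)=\rho^{-s_x}$ if $p$ and $x$ are compatible and $w(p,v)\in A$ for all medium neighbors $v$ of $x$. Otherwise put $\omega(p,x)=0$. Thus $\omega(p,x)\leq U^s$. For a compatible pair, $\omega(p,x)$ has mean $1$ and is independent of the event $p\in A$.

\begin{claim}\label{claim:page}
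With positive probability, all of the following hold.
\begin{enumerate}
\item For every $p\in Z$ and heavy $v\in K$ with $\phi(v)\notin\gamma(p)$, the line of slope $\phi(v)$ through $p$ meets $A\setminus\{p\}$.
\item $\sum_{x\in X}\omega(p,x)\geq q/4$ for every $p\in Z$.
\item $\sum_{p\in A}\omega(p,x)\leq2\rho|Z|$ for every $x\in X$.
\item $|A|\geq2D$.
\end{enumerate}
\end{claim}

\begin{proof}
In item 1 the slope is an integer, so the line contains at least $U$ points of $Z\setminus\{p\}$. It misses $A\setminus\{p\}$ with probability at most $(1-\rho)^U\leq n^{-4}$.

The sum in item 2 has mean at least $q/2$. It depends only on which witnesses $w(p,v)$ belong to $A$, and the status of $w(p,v)$ changes it by at most $U^s\ell(v)$. Summing over medium vertices, $\sum_v\ell(v)^2\leq tU^2\cdot sq$. By McDiarmid's inequality and~\eqref{eq:q-large}, the failure probability for a given $p$ is at most
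\[
2\exp\left(-\frac q{8stU^{2s+2}}\right)\leq2\exp\left(-\frac U{32D^5}\right)\leq n^{-4}.
\]

The sum in item 3 has mean at most $\rho|Z|$. The status of a point $y\in Z$ affects only the terms with $p=y$ or $p=y\pm u(v)(1,\phi(v))$, where $v$ is a medium neighbor of $x$. There are at most $2s+1$ such terms. By~\eqref{eq:q-large} and~\eqref{eq:Z-size}, the failure probability for a given $x$ is at most
\[
2\exp\left(-\frac{2\rho^2|Z|}{(2s+1)^2U^{2s}}\right)\leq2\exp\left(-\frac U{18D^5}\right)\leq n^{-4}.
\]

Finally, $\mathbb E|A|\geq q/U\geq U$, so item 4 fails with probability at most $e^{-U/8}\leq n^{-4}$ by Chernoff's bound. There are $O(n^3)$ events in total, and the claim follows.
\end{proof}

\emph{Step 4: The matching.} Fix $A$ as in Claim~\ref{claim:page}. If $p\in A$ and $\omega(p,x)>0$, then $x$ fits $p$: the witnesses give secants for its medium neighbors, and item 1 gives secants for its heavy neighbors. For $S\subseteq A$, let $\Gamma(S)$ be the set of $x\in X$ with $\omega(p,x)>0$ for some $p\in S$. Items 2 and 3 give
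\[
\frac{q|S|}4\leq\sum_{p\in S}\sum_{x\in\Gamma(S)}\omega(p,x)\leq2\rho|Z|\,|\Gamma(S)|.
\]
Hence $|\Gamma(S)|\geq2r|S|$, where $r=\lfloor q/(16\rho|Z|)\rfloor$. Hall's theorem now supplies the injection $\psi$ needed in Lemma~\ref{lem:book}. Using~\eqref{eq:Z-size}, we conclude that
\[
\SGdim(G)\geq\frac q{16\rho|Z|}=\Omega\left(\frac U{D^8\log n}\right).
\]
For large enough $C$, this proves Theorem~\ref{thm:avg-lower}.
\end{proof}

\section{Points outside a flat}\label{sec:flats}

In this section $P\subset\R^d\subset\RP^d$ is a configuration of distinct points labeled by $[n]$, and we identify points with their labels. A \emph{flat} is the projective span of a subset of $P$, possibly empty. Its rank $\rk H$ is its dimension plus one, and the empty flat has rank $0$. We will need Dvir's relative form of Theorem~\ref{thm:qsg}; for the empty flat it is Theorem~\ref{thm:qsg} itself.

\begin{lem}[Relative bound {\cite[Lemma~5.6]{Dvir}}]\label{lem:relative}
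If $P$ realizes a graph with minimum degree at least $D\geq1$, then $\affdim(P)\leq\rk H+12|P\setminus H|/D$ for every flat $H$.
\end{lem}

\begin{define}[Centers and patterns]
Fix a flat $H$ and put $X=P\setminus H$. Two points of $X$ are on the same \emph{page} if they span the same flat together with $H$. A point $x\in X$ \emph{sees} a point $w\in X\cup H$ if either
\begin{itemize}
\item $w\in X$ is on the same page as $x$ (this includes $w=x$), or
\item $w\neq x$ and the line $xw$ contains a point of $X\setminus\{x,w\}$.
\end{itemize}
Here $w$ need not belong to $P$. Let $X_w$ be the set of points that see $w$, and call $w$ a \emph{center} if $X_w\neq\emptyset$. The \emph{pattern} of $(P,H)$ is the set of labels $X$ together with the multiset of the sets $X_w$, over all centers $w$. Its \emph{weight} is $\cI=\sum_w|X_w|$.
\end{define}

The centers in $H$ are exactly the points where $H$ meets a line through two points of one page. The definition is designed so that
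\begin{equation}\label{eq:sees}
\text{if $P$ realizes $G$, then each $x\in X$ sees all its neighbors in $G$.}
\end{equation}
Indeed, let $v$ be a neighbor of $x$ and let $y\in P$ be a third point of the line $xv$. If $y\in X$, then $x$ sees $v$ by the second condition. If $y\in H$, then $v$ is outside $H$ and on the page of $x$.

\subsection{Choosing the flat}

We now find a flat of low rank whose pattern has low weight. The choice of flat in part 1 below is that of Kroeker and Lund~\cite[Lemma~2.4]{KL}. They also bound the average number of special pairs at a point outside this flat, with better constants and by a different method~\cite[Section~3]{KL}. Part 2 is a variant that adapts to the number of outside points.

\begin{lem}[Flats with few incidences]\label{lem:flat}
Let $\tau,\Lambda>0$, and write $q=|P\setminus H|$.
\begin{enumerate}
\item There is a flat $H$ with $\rk H\leq n/\tau$ and $\cI\leq74\tau q$.
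\item There is a flat $H$ with $\rk H\leq\Lambda\ln(n+1)$ and $\cI\leq148q^2/\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that $\cI\leq74\tau q$ whenever
\begin{equation}\label{eq:thin}
|X\cap F|\leq\tau(\rk F-\rk H)\qquad\text{for all flats }F\supseteq H.
\end{equation}
By~\eqref{eq:thin}, each page has at most $\tau$ points of $X$. So each $x\in X$ sees at most $\tau$ points of its page and at most $\tau$ points of $H$. It remains to count the pairs in $X$ whose line contains a third point of $X$.

For $Y\subseteq X$, call a pair in $Y$ \emph{$Y$-special} if its line contains a third point of $Y$. Suppose that $Y\neq\emptyset$ and every point of $Y$ is in at least $\delta\geq1$ such pairs. Then $1\leq\affdim(Y)\leq12|Y|/\delta$ by Theorem~\ref{thm:qsg}. On the other hand, \eqref{eq:thin} gives $|Y|\leq\tau(\affdim(Y)+1)\leq2\tau\affdim(Y)$. Hence $\delta\leq24\tau$, and so every nonempty $Y$ has a point $y$ in at most $24\tau$ $Y$-special pairs. Deleting $y$ destroys these pairs. It also destroys the pairs whose only third point was $y$. The latter are disjoint and consist of special partners of $y$, so there are at most $12\tau$ of them. Deleting the points of $X$ one at a time in this way shows that there are at most $36\tau q$ $X$-special pairs. Thus $\cI\leq2\tau q+72\tau q$.

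For part 1, let $H$ maximize $|P\cap H|-\tau\rk H$. Comparison with the empty flat gives the bound on the rank, and comparison with $F\supseteq H$ gives~\eqref{eq:thin}.

For part 2, let $H$ minimize $\ln(|P\setminus H|+1)+\rk H/\Lambda$. The empty flat again gives the bound on the rank, and we may assume $q\geq1$. If $F\supseteq H$ has rank $\rk H+j$, then
\[
|X\setminus F|+1\geq(q+1)e^{-j/\Lambda}\geq(q+1)(1-j/\Lambda).
\]
So $|X\cap F|\leq2qj/\Lambda$, which is~\eqref{eq:thin} with $\tau=2q/\Lambda$.
\end{proof}

\subsection{The number of patterns}

As in~\cite{Dvir}, we count configurations through the following result of R\'onyai, Babai and Ganapathy.

\begin{prop}[Zero patterns~\cite{RBG}]\label{prop:zero}
Let $f_1,\ldots,f_m$ be real polynomials of degree at most $2$ in $N$ variables. As $y$ ranges over $\R^N$, the set $\{i:f_i(y)=0\}$ takes at most $\binom{2m+N}N\leq(2m+1)^N$ values.
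\end{prop}

\begin{lem}[Local counting]\label{lem:count}
Fix $q\in[n]$ and $B\subseteq[n]$. Let $(P,H)$ range over all configurations and flats, in all dimensions, with $|P\setminus H|=q$.
\begin{enumerate}
\item There are at most $n^{8q+6|B|}$ possibilities for $X$ together with the relation
\[
\{(x,v)\in X\times B:x\text{ sees }v\}.
\]
\item There are at most $n^{18q}$ possible patterns.
\end{enumerate}
\end{lem}

\begin{proof}
There are at most $n^q$ choices for $X$ and at most $n^q$ for its partition into pages. The relation in part 1 is determined by these data and by the set of collinear triples in $X\cup B$. A generic affine map to $\R^2$ preserves this set of triples, and collinearity in the plane is a quadratic condition. With $m=|X\cup B|$, Proposition~\ref{prop:zero} bounds the number of possible sets by $(2\binom m3+1)^{2m}\leq n^{6m}$. This proves part 1.

In the same way, there are at most $n^{8q}$ choices for $X$, its pages and its collinear triples. These determine the sets $X_w$ for $w\in X$. To determine the remaining sets, it suffices to know which lines through two points of a page meet $H$ in the same point. Let $\widehat H\subseteq\R^{d+1}$ be the linear subspace underlying $H$. Each page corresponds to a subspace $\widehat H\oplus\R e$, where we fix one vector $e$ per page. Each $x$ on the page then has a unique representative $e+u_x$ with $u_x\in\widehat H$, and the line through two points $x,y$ of the page meets $H$ at $[u_x-u_y]$. After a generic linear map $\widehat H\to\R^2$, which keeps nonparallel differences nonparallel, the information we need is the zero pattern of the quadratics $\det(u_x-u_y,u_{x'}-u_{y'})$. There are at most $q^4$ of them, in $2q$ variables. This gives at most $(2q^4+1)^{2q}\leq n^{10q}$ further choices.
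\end{proof}

\section{Random graphs}\label{sec:random}

We prove the upper bounds using three random constructions. Theorems~\ref{thm:max-upper} and~\ref{thm:avg-upper} are trivial for bounded $n$, so we assume that $n$ is large. An event holds \emph{with high probability} if its probability is $1-o(1)$ as $n\to\infty$. Whenever a realization $P$ and a flat $H$ are under discussion, $X=P\setminus H$ and $q=|X|$.

\subsection{Layered graphs}

Our first graph has edges at all scales, in the spirit of the construction of Pyber, R\"odl and Szemer\'edi~\cite{PRS}. Let $1\leq k\leq\lceil\log n\rceil$ and $b\geq1$ be integers. Put $\lambda=n^{1/k}$, and define the \emph{layers}
\[
B_j=\{1,\ldots,\lceil\lambda^j\rceil\}\qquad(0\leq j\leq k).
\]
Every vertex in $[n]$ picks $b$ elements of each layer, uniformly and independently, and is joined to those picks that differ from itself. The resulting graph $G$ has average degree at most $2b(k+1)$.

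\begin{lem}[Many incidences in each layer]\label{lem:layers}
With high probability, the following holds for every realization $P$ of $G$, every flat $H$ with $q\geq1$, and every layer with $|B_j|\leq8q$. Among the pairs $(x,v)\in X\times B_j$, the fraction in which $x$ sees $v$ is at least $n^{-58/b}$.
\end{lem}

\begin{proof}
Fix $j$, a set $X$ of size $q$, and a relation $R\subseteq X\times B_j$ of density less than $n^{-58/b}$. Let $R(x)$ be the set of elements related to $x$. By the AM--GM inequality, the probability that every $x\in X$ makes all its picks from $B_j$ inside $R(x)$ is
\[
\prod_{x\in X}\left(\frac{|R(x)|}{|B_j|}\right)^b\leq n^{-58q}.
\]
By~\eqref{eq:sees}, and since each $x$ sees itself, a violation of the lemma produces such an event. By Lemma~\ref{lem:count}, at most $n^{56q}$ pairs $(X,R)$ can arise for each $j$ and $q$. The total probability is at most $(k+1)\sum_{q\geq1}n^{-2q}=o(1)$.
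\end{proof}

For the planar bound we also need a theorem of de Zeeuw, which is used for the same purpose in~\cite{Dvir}.

\begin{thm}[{\cite[Theorem~1.3]{deZeeuw}}]\label{thm:dezeeuw}
For each $\alpha<1$ there is $c_\alpha>0$ such that any $n$ points in $\R^3$, at most $\alpha n$ of them on any one plane, span at least $c_\alpha n^2$ ordinary lines.
\end{thm}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:avg-upper}}]
\emph{Part 1.} If $D<232$, the bound is trivial for $C\geq16$. Otherwise take
\[
k=\min\{\lfloor\sqrt{D/232}\rfloor,\lceil\log n\rceil\},\qquad b=58k,
\]
and fix a graph $G$ satisfying Lemma~\ref{lem:layers}. Its average degree is at most $232k^2\leq D$.

Given a realization $P$, apply Lemma~\ref{lem:flat}(2) with $\Lambda=149\lambda^2$. Suppose that $q\geq1$, and take the largest $j$ with $\lambda^j\leq q$. Then $q/\lambda\leq|B_j|\leq q$, so Lemma~\ref{lem:layers} gives
\[
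\cI\geq\frac{q|B_j|}\lambda\geq\frac{q^2}{\lambda^2}>\frac{148q^2}\Lambda,
\]
a contradiction. Hence $P\subseteq H$ and $\affdim(P)\leq149n^{2/k}\ln(n+1)$. Since $n^{2/k}\leq\max\{4,n^{62/\sqrt D}\}$, part 1 follows.

\emph{Part 2.} Take $k=\lceil\log n\rceil$, so that $\lambda\leq2$. Choose $b=O(\log n)$ large enough that
\[
n^{-58/b}>\max\{1/2,\,1-c_{7/8}\},
\]
and fix a graph $G$ satisfying Lemma~\ref{lem:layers}. It has $O(n\log^2n)$ edges. Suppose that $\SGdim(G)\geq3$. A generic projection then gives a realization $P$ that spans $\R^3$.

If no plane contains more than $7n/8$ points of $P$, take $H=\emptyset$ and the layer $B_k=[n]$. Here $x$ does not see $v$ when $xv$ is an ordinary line. By Theorem~\ref{thm:dezeeuw}, the fraction in Lemma~\ref{lem:layers} is at most $1-c_{7/8}$, a contradiction.

Otherwise, let $H$ be the span of the points of $P$ on a plane containing more than $7n/8$ of them. Then $1\leq q<n/8$. The first layer with $|B_j|\geq4q$ has $|B_j|\leq8q$. Each $x\in X$ sees at most $q$ points of $X$ and at most $q-1$ points of $H$. So the fraction in Lemma~\ref{lem:layers} is below $1/2$, which is again a contradiction.
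\end{proof}

\subsection{Random relabelings}

Dvir's bound $\Omega(n/D^3)$ comes from a set of vertices with disjoint neighborhoods. The next proposition shows that, in a union of randomly relabeled graphs, the size of such sets also limits the number of points outside a suitable flat. Put $k_0=836$.

\begin{prop}[Relabeled graphs]\label{prop:relabel}
Let $F_1,\ldots,F_{k_0}$ be graphs on $[n]$ with maximum degree at most $\Delta=n^{1/10}$, and let $a\geq1$ be an integer. Suppose that in each $F_i$, any $a+1$ vertices include two with a common neighbor. Relabel the $F_i$ by independent uniformly random permutations, and let $G$ be their union. With high probability, every realization $P$ of $G$ has a flat $H$ with $\rk H\leq n^{7/10}$ and $|P\setminus H|<4a$.
\end{prop}

\begin{proof}
Given $P$, apply Lemma~\ref{lem:flat}(1) with $\tau=\Delta^3$. Then $\rk H\leq n^{7/10}$ and $\cI\leq74\Delta^3q$. Suppose that $q\geq4a$.

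Call a center $w$ \emph{popular} if $|X_w|>\theta=296k_0\Delta^4$. Let $R$ be the graph on $X$ in which two vertices are adjacent if they see a common unpopular center. The graph $R$ is determined by the pattern, and
\[
|E(R)|\leq\theta\cI/2=O(\Delta^7q).
\]
There are at most $\cI/\theta\leq q/(4k_0\Delta)$ popular centers, and $G$ has maximum degree at most $k_0\Delta$. So at least $3q/4$ vertices of $X$ have no neighbor located at a popular center. From these vertices, repeatedly remove two that have a common neighbor in the relabeled $F_i$, until at most $a\leq q/4$ remain. This produces at least $m=\lceil q/4\rceil$ disjoint pairs, and by~\eqref{eq:sees} each is an edge of $R$. Thus, for every $i$,
\begin{equation}\label{eq:matching-event}
\text{$R$ has $m$ disjoint edges, each joining vertices with a common neighbor in the relabeled $F_i$.}
\end{equation}

Now fix a pattern with $|X|=q$ and $\cI\leq74\Delta^3q$; this fixes $R$. Consider $m$ disjoint edges of $R$, and reveal the $i$th permutation one edge at a time. The second end of each edge must land on one of at most $\Delta^2$ vertices, out of at least $n-2m\geq n/3$ available ones. Therefore~\eqref{eq:matching-event} has probability at most
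\[
\binom{|E(R)|}m\left(\frac{3\Delta^2}n\right)^m\leq\left(\frac{O(\Delta^9)}n\right)^m\leq n^{-m/11}\leq n^{-q/44}.
\]
It holds for all $i$ with probability at most $n^{-k_0q/44}=n^{-19q}$. By Lemma~\ref{lem:count}(2), a union bound over all $q$ and all patterns gives $\sum_{q\geq1}n^{-q}=o(1)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:max-upper}, part 1}]
Put $h=\lfloor D/(4k_0)\rfloor$. If $h<3$, the bound is trivial. Otherwise consider the graph on $[h]^2$ in which two vertices are adjacent when they agree in exactly one coordinate. It has degree $2h-2$, and any two of its vertices have a common neighbor. Let $F$ consist of $a=\lfloor n/h^2\rfloor$ disjoint copies of this graph. To reach $n$ vertices, choose the required number (less than $h^2$) of vertices in the first copy, and for each add a new vertex joined to its original neighbors.

All degrees in $F$ lie between $h$ and $4h$, and any two vertices in the same component have a common neighbor. So Proposition~\ref{prop:relabel} applies with every $F_i=F$. The graph $G$ has maximum degree at most $4hk_0\leq D$, and Lemma~\ref{lem:relative} gives
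\[
\SGdim(G)\leq n^{7/10}+48a/h=O(n/D^3).\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:random} for $D\leq n^{1/10}$}]
We may assume that $D\geq k_0$. Put $D'=\lfloor D/k_0\rfloor$. We can generate $N^+(x)$ by choosing $k_0$ independent random $D'$-sets and extending their union at random to a $D$-set. Hence $\widehat G_{n,D}$ contains the union of $k_0$ independent copies of $\widehat G_{n,D'}$. Relabeling these copies at random does not change their distribution. By Chernoff's bound, with high probability each has maximum degree at most $n^{1/10}$.

Put $a=\lceil C_1n\log D/D^2\rceil$, where $C_1$ is a large constant. Fix $a+1$ vertices and reveal their sets $N^+$ in one copy, in order. If the first $i-1$ sets are disjoint, the $i$th avoids them with probability at most $\exp(-(i-2)D'^2/n)$. So the expected number of $(a+1)$-sets in which no two vertices have a common neighbor is at most
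\[
\left(\frac{en}a\right)^{a+1}\exp\left(-\binom a2\frac{D'^2}n\right)
\leq\exp\left(2(a+1)\ln D-\frac{C_1(a-1)\log D}{8k_0^2}\right)=o(1).
\]
Proposition~\ref{prop:relabel} and Lemma~\ref{lem:relative} now give, with high probability,
\[
\SGdim(\widehat G_{n,D})\leq n^{7/10}+48a/D=O(n\log D/D^3).\qedhere
\]
\end{proof}

\subsection{Random graphs with repeated neighbors}

For larger degrees we add edges that make common neighbors come in groups. Let $D$ and $\kappa$ be integers with $n^{1/11}\leq D\leq\sqrt n$ and $1\leq\kappa\leq\sqrt D$, and put
\[
N=\lfloor n/\kappa\rfloor,\qquad b=\left\lfloor\frac D{30\kappa\log n}\right\rfloor=\Theta\left(\frac D{\kappa\log n}\right).
\]
Fix $N$ disjoint subsets of $[n]$ of size $\kappa$, called \emph{classes}. In the random graph $T$, every vertex picks $b$ classes, uniformly and independently, and is joined to all their members other than itself.

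\begin{lem}[Shared classes]\label{lem:shared}
Let $X\subseteq[n]$ have size $q$, where $q$ is large and $qb\leq N$. Let $R$ be a graph on $X$ with at most $q^2/500$ edges, and put $\mu=q^2b^2/N$. Except with probability $2e^{-\Omega(\mu)}$, there are at least $\mu/200$ classes each of which is picked by two distinct vertices of $X$ that are nonadjacent in $R$.
\end{lem}

\begin{proof}
Fewer than $q/6$ vertices have degree above $q/40$ in $R$. Choose a set $X_2$ of $\lceil q/3\rceil$ vertices of degree at most $q/40$, and a set $X_1\subseteq X\setminus X_2$ of size $\lfloor q/2\rfloor$. Note that $\mu\leq qb$.

Reveal the picks of $X_1$ one at a time. There are at most $N/2$ of them, so each hits a new class with conditional probability at least $1/2$. By Chernoff's bound, at least $qb/10$ classes are hit, except with probability $e^{-\Omega(qb)}$. The \emph{owner} of such a class is the first vertex to pick it. No vertex owns more than $b$ classes.

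Now reveal the picks of $X_2$. A pick by $x$ \emph{succeeds} if its class has an owner nonadjacent to $x$ in $R$ and has not been the subject of an earlier success. While there are fewer than $\mu/200$ successes, each pick succeeds with conditional probability at least
\[
\frac{qb}N\left(\frac1{10}-\frac1{40}-\frac1{200}\right)=\frac{7qb}{100N}.
\]
There are at least $qb/3$ picks. Comparison with a binomial variable of mean at least $\mu/50$ shows that there are at least $\mu/200$ successes, except with probability $e^{-\Omega(\mu)}$.
\end{proof}

\begin{prop}[Repeated neighbors]\label{prop:classes}
Let $G=\widehat G_{n,D}\cup T$, under any joint distribution of the two graphs. With high probability, $G$ has maximum degree at most $6D$ and
\[
\SGdim(G)=O\left(\left(1+\frac{n\kappa}{D^3}+\frac{\sqrt{n/\kappa}}D\right)\log^3n\right).
\]
\end{prop}

\begin{proof}
In each of the two graphs, a vertex gets at most $D$ neighbors from its own choices. The number of times that it, or its class, is chosen is binomial with mean at most $D$. Chernoff's bound gives the statement about degrees.

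Put
\[
\Lambda=10^5\max\left\{1,\frac{\sqrt N}{\kappa b}\right\},
\qquad
q_0=\frac{C_2N\log n}{b^2}=\Theta\left(\frac{n\kappa\log^3n}{D^2}\right),
\]
where $C_2$ is a large constant. Note that $q_0\to\infty$. Given a realization $P$, let $H$ be the flat from Lemma~\ref{lem:flat}(2), so that $\cI\leq148q^2/\Lambda$. We will show that, with high probability, $q<q_0$ for every $P$. Lemma~\ref{lem:relative} then gives $\affdim(P)\leq\Lambda\ln(n+1)+12q_0/D$, which implies the proposition.

\medskip
\emph{Case 1: $q>15n\log n/D$.} The relation `$x$ sees $v$' on $X\times[n]$ has at most $\cI\leq qn/4$ pairs. By~\eqref{eq:sees}, it contains every $(x,v)$ with $x\in X$ and $v\in N^+(x)$. For a fixed relation of this size, the AM--GM inequality bounds the probability of this containment by
\[
\left(\frac{n/4}{n-1}\right)^{qD}\leq2^{-qD}\leq n^{-15n}.
\]
By Lemma~\ref{lem:count}(1), at most $n^{14n}$ relations arise for each $q$. So with high probability this case never occurs.

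\medskip
\emph{Case 2: $q_0\leq q\leq15n\log n/D$.} Now $qb\leq n/(2\kappa)\leq N$, and $\mu=q^2b^2/N\geq C_2q\log n$. Call a center $w$ \emph{popular} if $|X_w|>\theta=400\cI/(\kappa\mu)$. There are fewer than $\kappa\mu/400$ popular centers. Let $R$ join two vertices of $X$ if they see more than $\kappa/2$ common unpopular centers. Then $R$ is determined by the pattern, and
\[
|E(R)|\leq\frac{\theta\cI/2}{\kappa/2}=\frac{400\,\cI^2}{\kappa^2\mu}\leq\frac{400\cdot148^2N}{\Lambda^2\kappa^2b^2}\,q^2\leq\frac{q^2}{500}.
\]
By Lemma~\ref{lem:count}(2), we have $\sum_qn^{18q}\cdot2e^{-\Omega(C_2q\log n)}=o(1)$ as a bound on the probability that the conclusion of Lemma~\ref{lem:shared} fails for one of these graphs $R$. Assume that it holds for all of them.

Consider a class picked by two vertices of $X$ that are nonadjacent in $R$. By~\eqref{eq:sees}, and since each vertex of $X$ sees itself, both vertices see all $\kappa$ members of the class. So at least $\kappa/2$ members are popular centers. There are at least $\mu/200$ such classes and they are disjoint, giving at least $\kappa\mu/400$ popular centers. This is a contradiction, so this case does not occur either.
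\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:random} for $D\geq n^{1/10}$}]
Take $\kappa=1$. Since $b\leq D$, we can generate $N^+(x)$ by taking the picks of $x$ other than $x$ itself and extending them at random to a $D$-set. Then $T\subseteq\widehat G_{n,D}$. As $\sqrt n/D\geq1$, Proposition~\ref{prop:classes} gives the stated bound.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:max-upper}, part 2}]
For $D\leq n^{1/10}$ use part 1. For $D>n^{2/5}$ use the graph constructed for degree $\lfloor n^{2/5}\rfloor$. In the remaining range, apply Proposition~\ref{prop:classes} with $D_1=\lfloor D/6\rfloor$ in place of $D$ and with
\[
\kappa=\max\{1,\lfloor(D_1^4/n)^{1/3}\rfloor\}\leq\sqrt{D_1}.
\]
If $D_1\leq n^{1/4}$, then $\kappa=1$ and $\sqrt n/D_1\leq n/D_1^3$. Otherwise, both $n\kappa/D_1^3$ and $\sqrt{n/\kappa}/D_1$ are $O(n^{2/3}/D^{5/3})$. In either case we obtain a graph with maximum degree at most $D$ and the required dimension.
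\end{proof}

\end{document}
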